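# The exact edge-spectral Turán theorem for cliques and color-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikiforov proved that every $K_{r+1}$-free graph $G$ with $m$ edges satisfies $\lambda^2(G)\le(1-\frac1r)2m$. Li, Liu and Zhang extended this bound, for large $m$, to all color-critical forbidden graphs $F$ with $\chi(F)=r+1\ge4$. For $r\ge3$, the bound is attained only when $m/\binom r2$ is a perfect square. In this paper, we treat all sufficiently large $m$. We prove that every $F$-free graph with $m$ edges and maximum spectral radius is a complete $r$-partite graph plus one vertex. This is the Turán-type counterpart of Rowlinson's theorem, and it is new even for cliques.

We also show that the extremal graphs undergo a phase transition. For a proportion $1-\frac2r$ of the integers $m$, they are Turán graphs with one explicitly attached vertex. For the remaining proportion $\frac2r$ and $r\ge6$, the unique extremal graph is an explicit complete $r$-partite graph, which is typically unbalanced. The condition $r\ge6$ is best possible. The proofs combine edge-spectral stability, exchange arguments that preserve the number of edges, and the three-square theorem.

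## 1 Introduction

Turán's theorem determines the largest $K_{r+1}$-free graph of every order $n$: it is the balanced complete $r$-partite graph $T_{n,r}$. A graph is *color-critical* if the removal of some edge lowers its chromatic number. Simonovits [15] showed that $T_{n,r}$ remains the unique extremal graph for every color-critical $F$ with $\chi(F)=r+1$, provided that $n$ is large.

Both theorems have exact spectral versions. Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix $A_G$. Guiduli [4] and Nikiforov [12] proved that $T_{n,r}$ maximizes $\lambda(G)$ among $K_{r+1}$-free graphs of order $n$, and Nikiforov [13] treated color-critical graphs.

### 1.1 Edge-spectral extremal graph problem

We fix the number of edges instead of the order, and we ignore isolated vertices. With no forbidden subgraph, Brualdi and Hoffman [1] proved that the complete graph is extremal when $m=\binom k2$. They conjectured that for every other $m$, the extremal graph is a complete graph plus one vertex. Rowlinson [14] proved this in 1988.

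**Problem 1.1** (Brualdi–Hoffman–Turán problem). *Given $F$ and $m$, determine the $F$-free graphs with $m$ edges and maximum spectral radius.*

We call these graphs *spectral extremal* for $F$. The basic result is due to Nikiforov [11] for cliques, where it holds for all $m$, and to Li, Liu and Zhang [7] in general.

**Theorem 1.2** ([7, 11]). *Let $F$ be color-critical with $\chi(F)=r+1\ge4$, and let $m$ be large. Every $F$-free graph $G$ with $m$ edges satisfies $\lambda^2(G)\le(1-\frac1r)2m$. Equality holds exactly for regular complete $r$-partite graphs.*

This inequality has since been extended to walks [5] and to supersaturation [2]. However, it answers Problem 1.1 only for $m=\binom r2y^2$, so it corresponds to the theorem of Brualdi and Hoffman rather than to that of Rowlinson. Results without such a restriction on $m$ are known for several graphs with $\chi(F)\le3$; see, e.g., [3, 7]. To our knowledge, none was known for any graph with $\chi(F)\ge4$, including $K_4$.

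### 1.2 Two extremal constructions

Fix $r\ge3$, and write $\rho=1-\frac1r$ and $t(n)=e(T_{n,r})$. Given $m$, define $n,d,s,\varphi$ by
$$t(n-1)<m\le t(n),\qquad d=m-t(n-1),\qquad s=t(n)-m,\qquad \varphi=\frac{s}{\rho n}.$$
Since $d+s=\lfloor\rho n\rfloor$, the number $\varphi\in[0,1)$ locates $m$ between two consecutive Turán numbers.

**Definition** (Turán graph plus a vertex). For $s\ge1$, add to $T_{n-1,r}$ a vertex joined to $d$ vertices of largest degree. Among the $F$-free graphs obtained in this way, let $\mathcal T_m(F)$ consist of those with the most triangles.

For $F=K_{r+1}$, this family consists of one graph $T(m)$. Its new vertex avoids one largest part and takes its neighbors first from the smaller parts and then from the larger ones, in each case as evenly as possible. For $s=0$, we set $T(m)=T_{n,r}$.

**Definition** (Unbalanced multipartite graph). Among the complete $r$-partite graphs with $n$ vertices and $m$ edges, let $K(m)$ be the one with the most triangles, subject to this the most copies of $K_4$, and so on.

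The graph $K(m)$ exists for $r\ge5$ and large $m$ by Lemma 2.4. It is unique, because its clique counts are the elementary symmetric functions of its part sizes.

### 1.3 Main results

**Theorem 1.3.** *Let $F$ be color-critical with $\chi(F)=r+1\ge4$. There is a constant $C$ such that, for all sufficiently large $m$, every $m$-edge spectral extremal graph $G$ for $F$ has a vertex whose deletion leaves a complete $r$-partite graph. More precisely, one of the following holds.*

*(a) $\varphi\ge\frac2r-Cm^{-1/4}$, and $G\in\mathcal T_m(F)$. In this case every member of $\mathcal T_m(F)$ is extremal.*

*(b) $\varphi\le\frac2r+Cm^{-1/4}$, and $G$ is obtained from a complete $r$-partite graph on $n$ vertices either by deleting at most $Cm^{1/8}$ edges at one vertex, or by adding one vertex of degree at most $Cm^{1/8}$.*

Thus the natural guess, a Turán graph plus a vertex, fails on a set of integers of density $\frac2r$. Our second result identifies the extremal graph there.

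**Theorem 1.4.** *If $r\ge6$, then $G=K(m)$ in case (b). If $r\in\{3,4,5\}$, then there are infinitely many $m$ for which case (b) holds and every extremal graph has a pendant vertex.*

Together, these theorems solve Problem 1.1 for all large $m$ and all color-critical $F$ with $\chi(F)\ge7$. For $4\le\chi(F)\le6$, the answer is explicit in case (a). In case (b) it is reduced to choosing the part sizes and one small star, and we do not give a closed formula for this choice.

**Corollary 1.5.** *Let $r\ge6$ and let $m$ be large. Every $K_{r+1}$-free graph $G$ with $m$ edges satisfies*
$$\lambda(G)\le\max\{\lambda(T(m)),\lambda(K(m))\},$$
*with equality only if $G$ is one of these two graphs. The unique extremal graph is $T(m)$ if $\varphi>\frac2r+Cm^{-1/4}$, and it is $K(m)$ if $\varphi<\frac2r-Cm^{-1/4}$.*

The proof also covers the non-regular Turán graphs for every $r\ge3$.

**Corollary 1.6.** *Let $F$ be color-critical with $\chi(F)=r+1\ge4$. For large $n$ and $m=t(n)$, the unique spectral extremal graph for $F$ is $T_{n,r}$.*

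**Our approach.** We start from the edge-spectral stability method of Li, Liu and Zhang [6, 7], which describes $G$ up to $o(m)$ edges. Since $m$ is fixed, each edge used to repair a defect must be taken from elsewhere. We show that concentrating all defects at one vertex increases the spectral radius. A resolvent formula then compares the cost of that vertex with the cost of unbalancing the parts, and this gives the threshold $\frac2r$. Below the threshold, the problem is essentially to maximize the sum of cubes over the integer points of a sphere.

**Organization.** Section 2 collects the tools, and Section 3 proves the structural statement. Sections 4 and 5 prove Theorems 1.3 and 1.4, respectively.

**Notation.** We fix $F$ and put $f=|V(F)|$ and $\kappa=1-\frac2r$. Let $K_r[f]$ be the complete $r$-partite graph with parts of size $f$. Adding to it an edge inside a part, or a vertex adjacent to all its vertices, creates a copy of $F$. We write $\deg_U(u)=|N(u)\cap U|$.

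It suffices to prove that every sequence of extremal graphs with $m\to\infty$ has a subsequence satisfying the conclusions. All asymptotic notation refers to such a sequence and is uniform over the vertices. We pass to subsequences freely. Throughout, $G$ is extremal and $\lambda=\lambda(G)$.

## 2 Preliminary results

The union of $T_{n-1,r}$ and $d$ disjoint edges is $F$-free. Together with Theorem 1.2 and $t(n)=\rho n^2/2+O(1)$, this gives
$$\lambda=\rho n+O(1).$$

**Theorem 2.1** (Edge-spectral stability [6]). *Let $\chi(F)=r+1\ge4$. If an $F$-free graph with $m\to\infty$ edges satisfies $\lambda^2\ge(\rho-o(1))2m$, then it differs in $o(m)$ edges from an $r$-partite Turán graph on a subset of its vertices.*

Put $\psi_L(z)=z^3/(L+z)$. Suppose that $n_1,\dots,n_q>0$ have sum $N$, and write $a_i=n_i-N/q$, $R=\sum a_i^2$ and $L=\lambda+N/q$. Expanding $1/(L+a_i)$ gives the identity
$$\sum_{i=1}^q\frac{n_i}{\lambda+n_i}=\frac NL-\frac{\lambda}{L^3}\Big(R-\sum_{i=1}^q\psi_L(a_i)\Big).\tag{1}$$

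We compare graphs through a variant of the coronal of McLeman and McNicholas [9]. Liu and Ning [8] recently used coronals in the vertex-spectral setting.

**Lemma 2.2.** *Let $K$ be complete $r$-partite with parts $V_i$ of sizes $n_i=(\frac1r+o(1))n$, and put $w_i=1/(\lambda+n_i)$. Let $H$ be obtained from $K$ by deleting $o(n)$ edges or by adding one vertex. Let $\mathbf 1_K$ be the indicator vector of $V(K)$, and define*
$$P=\lambda I-A_H+\mathbf 1_K\mathbf 1_K^T,\qquad \Phi(H)=\mathbf 1_K^TP^{-1}\mathbf 1_K .$$
*Then $\Phi(H)-1$ has the same sign as $\lambda(H)-\lambda$. Moreover, the following hold.*

*(a) $\Phi(K)=\sum n_iw_i$. Moving a vertex from $V_1$ to $V_2$ changes $e(K)$ by $\nu=n_1-n_2-1$ and changes $\Phi(K)$ by $(2\rho+o(1))\nu/n^2$.*

*(b) If $k=o(n)$ edges are deleted, then $\Phi(H)=\Phi(K)-(2+o(1))k/n^2$.*

*(c) If the added vertex has $d_i$ neighbors in $V_i$ and $D=\sum d_i$, then*
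$$\Phi(H)=\Phi(K)+\frac{\lambda(\sum d_iw_i)^2}{\lambda^2-D+\sum d_i^2w_i}.\tag{2}$$

*Proof.* For $H=K$, the matrix $P$ is $P_0=\bigoplus_i(\lambda I+J)$, where $J$ is the all-ones matrix. Its inverse is $\bigoplus_i(I-w_iJ)/\lambda$, so $P_0^{-1}\mathbf 1_K$ equals $w_i$ on $V_i$. This gives the formula for $\Phi(K)$. The rest of (a) follows because the second derivative of $z/(\lambda+z)$ is $-(2\rho+o(1))/n^2$ for $z=(\frac1r+o(1))n$.

In general, $P$ differs from $P_0$ or $P_0\oplus(\lambda)$ by a matrix of norm $O(\sqrt n)$, so it is positive definite. Hence $\lambda I-A_H$ is congruent to $I-\mathbf c\mathbf c^T$ with $\|\mathbf c\|^2=\Phi(H)$. This proves the assertion about signs.

For (b), let $M$ be the deleted graph. Then $P=P_0+A_M$ and
$$P^{-1}=P_0^{-1}-P_0^{-1}A_MP_0^{-1}+P_0^{-1}A_MP^{-1}A_MP_0^{-1}.$$
The last two terms contribute $-(2+o(1))k/n^2$ and $O(k^2/n^3)$. Part (c) is the Schur complement formula for the added vertex. ∎

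The function $\Phi$ depends on the choice of $K$, which will be clear from the context. For any choice, extremality gives
$$\Phi(H)\le1=\Phi(G)\tag{3}$$
whenever both values are defined and $H$ is $F$-free with $m$ edges.

Next, let $q\ge3$ and let $\mathbf a\in\mathbb R^q$ have sum zero. Define
$$R=\sum a_i^2,\qquad\alpha=\sqrt{\tfrac{q-1}{q}R},\qquad \mathbf a^*=\Big(\alpha,-\tfrac{\alpha}{q-1},\dots,-\tfrac{\alpha}{q-1}\Big),$$
$$h=\alpha-\max_i a_i,\qquad \Delta=\sum (a_i^*)^3-\sum a_i^3 .$$
The vectors $\mathbf a$ and $\mathbf a^*$ have the same sum and the same sum of squares. Let $\hat{\mathbf a}\in\mathbb R^{q-1}$ be obtained by deleting a largest coordinate and subtracting the mean of the others. For a vector of part sizes, all these quantities are computed after subtracting its mean.

**Lemma 2.3.** *We have $0\le h\le\alpha$ and $\|\hat{\mathbf a}\|^2=\frac q{q-1}h(2\alpha-h)$. Moreover,*
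$$\frac{Rh}{q(q-1)}\le\Delta\le\frac{3q}{q-1}Rh-\sum\hat a_i^3,\qquad \Delta=\frac{3q}{q-1}Rh+O(R^{3/4}h^{3/2}).\tag{4}$$
*If $L>2\sqrt R$, then*
$$\sum\psi_L(a_i^*)-\sum\psi_L(a_i)=\big(1+O(\sqrt R/L)\big)\frac{\Delta}{L}.\tag{5}$$

*Proof.* Put $A=\max a_i\ge0$. Then $R=\frac q{q-1}A^2+\|\hat{\mathbf a}\|^2$, which gives the first two assertions. Expanding the cubes, we get
$$\sum a_i^3=p(A)+\sum\hat a_i^3,\qquad\text{where }\ p(A)=\frac{q(q+1)}{(q-1)^2}A^3-\frac{3R}{q-1}A.$$
The function $p$ is convex on $[0,\alpha]$, with $p'(\alpha)=\frac{3q}{q-1}R$ and $p''=O(\sqrt R)$. This proves the upper bound and the asymptotic formula in (4).

Put $\gamma=\alpha/(q-1)$ and $c(z)=(\alpha-z)(z+\gamma)^2$. This cubic vanishes at the coordinates of $\mathbf a^*$, so $\Delta=\sum c(a_i)$. Every term is nonnegative and $c(A)\ge h\gamma^2$, which gives the lower bound. Finally, Hermite interpolation at $\alpha,-\gamma,-\gamma$ shows that
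$$\psi_L(z)+\frac{L^3c(z)}{(L+z)(L+\alpha)(L-\gamma)^2}$$
is a polynomial of degree at most two. Its sums over $\mathbf a$ and $\mathbf a^*$ agree, and (5) follows. ∎

The last lemma rests on Cauchy's lemma from the polygonal number theorem; see [10]. Let $\mu_q(N)$ be the least sum of squares of $q$ integers with sum $N$.

**Lemma 2.4.** *Let $q\ge5$, $S\ge\mu_q(N)$ and $S\equiv N\pmod2$. Then some vector in $\mathbb Z^q$ has sum $N$, sum of squares $S$, and $h=O_q(1)$. If $q\ge6$ and $R=S-N^2/q\ge q$, then we can ensure $h\le1+O_q(R^{-1/2})$.*

*Proof.* First let $N',S'$ be odd with $4S'\ge N'^2$. Since $4S'-N'^2\equiv3\pmod 8$, the three-square theorem writes it as $x^2+y^2+z^2$ with $x,y,z$ odd. Choose the sign of $z$ so that $4\mid N'+x+y+z$. The four integers $(N'\pm x\pm y\pm z)/4$ with an even number of minus signs have sum $N'$ and sum of squares $S'$.

Let $q=5$. If $\alpha<1$, then $R<2$, so $S=\mu_5(N)$ and the balanced vector works. Otherwise, choose an integer $z_1$ with $\alpha-2<z_1-N/5\le\alpha$ and $N-z_1$ odd. Since $|z_1-N/5|\le\alpha$, the first paragraph applies to $N-z_1$ and $S-z_1^2$.

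For $q\ge6$, choose the largest integer $z_1$ with $S-z_1^2\ge\mu_{q-1}(N-z_1)$, and choose the other coordinates by induction. The integer $\lceil N/q\rceil$ satisfies this inequality. So does every integer $z_1$ with $(z_1-N/q)^2\le\alpha^2-q/4$, because $\mu_{q-1}(N')\le N'^2/(q-1)+q/4$. The bounds on $h$ follow. ∎

## 3 Forcing a single exceptional vertex

**Theorem 3.1.** *Along a subsequence, there is a complete $r$-partite graph $K$ with parts of size $(\frac1r+o(1))n$ such that one of the following holds.*

*(V) $G$ is $K$ plus a vertex $v$. This vertex has fewer than $f$ neighbors in some part, and $\deg(v)\le(1-\eta+o(1))\lambda$ for a constant $\eta>0$.*

*(S) $G$ is $K$ minus a star with $o(n)$ edges, possibly none.*

*Proof.* Let $\mathbf x\ge0$ be an eigenvector of $G$ for $\lambda$ with $\|\mathbf x\|^2=n$. Write $Q_H(\mathbf y)=\mathbf y^TA_H\mathbf y-\lambda\|\mathbf y\|^2$. Then $Q_G(\mathbf x)=0$, and
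$$Q_H(\mathbf y)\le0\quad\text{for all }\mathbf y\text{ and all $r$-partite $H$ with at most $m$ edges},\tag{6}$$
since adding disjoint edges keeps $H$ $r$-partite.

Let $T$ be the Turán graph given by Theorem 2.1, with vertex set $U=U_1\cup\dots\cup U_r$. Then $|U|=(1+o(1))n$ and $\|A_G-A_T\|=o(n)$. The graph $T$ has only one positive eigenvalue, and the corresponding eigenvector is asymptotically constant on $U$. Hence the Davis–Kahan bound, as used in [7], gives
$$\|\mathbf x-\mathbf 1_U\|^2=o(n).\tag{7}$$
Any subsets $U_i'\subseteq U_i$ of linear size span a copy of $K_r[f]$ in $G$, as one sees by choosing $f$ random vertices from each. Consequently, every vertex has $o(n)$ neighbors in some $U_i$.

**Claim 3.2.** *Every vertex $u$ satisfies $x_u=\deg_U(u)/\lambda+o(1)\le1+o(1)$ and $x_u\le(1+o(1))\deg(u)/\lambda$.*

*Proof of claim.* By (7), the entry $(A_T\mathbf x)_w$ is $(1+o(1))\lambda$ for $w\in U$, and it is zero otherwise. Since $A_G-A_T$ has $o(n^2)$ nonzero entries,
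$$\lambda^2x_u=\sum_{w\in N(u)}(A_G\mathbf x)_w=(1+o(1))\lambda\deg_U(u)+o(n^2)\|\mathbf x\|_\infty .$$
Applying this at a largest coordinate gives $\|\mathbf x\|_\infty=O(1)$, and the first assertion follows. The second then follows from the eigen-equation at $u$. ∎

Fix $0<\eta\le\frac1{4r}$, and put $W=\{u:x_u\ge1-\eta\}$ and $Z=V(G)\setminus W$. A vertex of $W$ has $o(n)$ neighbors in some $U_i$. By Claim 3.2, it then misses at most $\frac n{4r}$ vertices of $U\setminus U_i$, and we place it in $W_i$.

Two vertices of $W_i$ have at least $\frac n{3r}$ common neighbors in each $U_j$ with $j\ne i$. An edge between them would create $F$, so each $W_i$ is independent. Also $|W_i\mathbin\triangle U_i|=o(n)$, since every vertex of this set is incident with $\Omega(n)$ edges of $G\mathbin\triangle T$.

**Claim 3.3.** *Suppose that $Z\neq\emptyset$. Let $b\ge1$ be the number of edges meeting $Z$, and let $v\in Z$ maximize $x_v$. Then $x_v=(1+o(1))b/\lambda$, and $x_u=o(x_v)$ for all $u\in Z\setminus\{v\}$.*

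*Proof of claim.* Put $\beta=b/\lambda$ and $\beta_u=\deg_W(u)/\lambda$, so that $\sum_{u\in Z}\beta_u\le\beta$. The eigen-equations on $W$ give
$$Q_{G[W]}(\mathbf x)=-\sum_{u\in Z}x_u\sum_{w\in N(u)\cap W}x_w\ge-(1+o(1))\lambda\sum_{u\in Z}x_u\beta_u.$$
By (7), the set $W\setminus W_1$ contains $(1-o(1))\lambda$ vertices with coordinate $1+o(1)$. Using at most $b$ edges, attach to these vertices $\lfloor\beta\rfloor$ new vertices of degree $(1-o(1))\lambda$, and one more whose degree is as large as possible but at most $\{\beta\}\lambda$. Here $\{\beta\}$ is the fractional part.

If the neighbors of a new vertex have total weight $X$, give it coordinate $X/\lambda$. This increases $Q$ by $X^2/\lambda$. Therefore (6) implies
$$g(\beta):=\lfloor\beta\rfloor+\{\beta\}^2\le(1+o(1))\sum_{u\in Z}x_u\beta_u.\tag{8}$$
As $g(\beta)\ge\beta-\frac14$ and $x_u<1-\eta$, we get $\beta=O(1)$.

By Claim 3.2, $\beta_u=x_u+o(1)\le c:=1-\eta/2$ for $u\in Z$. By convexity, numbers in $[0,c]$ with sum at most $\beta$ have sum of squares at most $c^2g(\beta/c)$. For $\beta\ge1$, this is strictly less than $g(\beta)$, since the maximum over numbers in $[0,1]$ requires an entry equal to $1$. Both functions are continuous and $\beta$ is bounded, so (8) forces $\beta<1$.

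Now $g(\beta)=\beta^2$, and (8) gives $x_v\ge(1-o(1))\beta$. Claim 3.2 then yields $x_v=(1+o(1))\beta$ and $\deg(v)=(1-o(1))b$. Any other vertex $u\in Z$ has $o(b)$ neighbors different from $v$, so $\lambda x_u\le o(b)+x_v$. ∎

We may choose $\eta$ so that, along a subsequence,
$$x_w=1+o(1)\quad\text{for all }w\in W.\tag{9}$$
Indeed, if $\eta_0=\frac1{4r}$ fails, then some coordinate lies in $[1-\eta_0,1-\eta_1)$ for a constant $\eta_1>0$. If $\eta_1$ also fails, then another coordinate lies in $[1-\eta_1,1-\eta_2)$ for a constant $\eta_2>0$. These two coordinates contradict Claim 3.3 for $\eta_2$.

Let $M$ be the graph of non-adjacent pairs lying in different sets $W_i$, and put $k=e(M)$ and $K=G[W]\cup M$. By (9) and Claim 3.2, the maximum degree of $M$ is $o(n)$.

**Claim 3.4.** *If $Z\ne\emptyset$, then (V) holds.*

*Proof of claim.* Claim 3.3 gives $b\le(1-\eta+o(1))\lambda$. Let $d_i=|N(v)\cap W_i|$, with $d_1$ smallest, and put $p=b-\sum d_i$. Then $d_1<f+k$. Otherwise, deleting one end of each edge of $M$ would leave a copy of $K_r[f]$ in $N(v)$.

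Suppose that $p+k\ge1$, and put $k'=\min\{k,b\}$. Keeping the coordinates fixed, we make three changes.

1. Delete $Z\setminus\{v\}$. This removes $p$ edges and decreases $Q$ by at most $o(x_v)p$.
2. Replace the $d_1$ edges from $v$ to $W_1$ by $d_1+p$ new edges from $v$ to $W\setminus W_1$. There is room, since $b<|W\setminus W_1|$. By (9), this increases $Q$ by at least $(2-o(1))x_vp-o(x_v)d_1$.
3. Replace $k'$ edges at $v$ by edges of $M$. Since $x_v<1-\eta$, this increases $Q$ by at least $\eta k'$.

The resulting graph is $r$-partite and has $m$ edges. As $d_1\le f+k'=O(p+k')$, the total change in $Q$ is positive, contrary to (6). Thus $p=k=0$, and $Z=\{v\}$ because $G$ has no isolated vertices. ∎

**Claim 3.5.** *If $Z=\emptyset$, then (S) holds.*

*Proof of claim.* Suppose first that $k\ge cn$ for a small constant $c>0$. Fix a vertex $u$ and put $j=\lfloor cn/2\rfloor$. Add $j$ edges of $M$ that avoid $u$, and delete $j$ edges at $u$. By (9), this changes $Q(\mathbf x)$ by $o(n)$. Optimizing the coordinate at $u$ then increases $Q$ by $(1+o(1))j^2/\lambda=\Omega(n)$, contrary to (6). Hence $k=o(n)$, and we may assume that $k\ge1$.

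Put $\mathbf z=A_K\mathbf x/\lambda$ and $\boldsymbol\delta=\mathbf z-\mathbf x=A_M\mathbf x/\lambda$. The vector $\mathbf z$ takes a constant value $z_i=1+o(1)$ on $W_i$, and we order the parts so that $z_1\le\dots\le z_r$. Also $0\le\delta_u=o(1)$, $\|\boldsymbol\delta\|_1=O(k/n)$ and $(A_K-\lambda I)\mathbf z=A_K\boldsymbol\delta$. Thus, whenever $\|\boldsymbol\varepsilon\|_1=O(k/n)$,
$$Q_K(\mathbf z-\boldsymbol\varepsilon)=Q_K(\mathbf z)-\lambda\|\boldsymbol\varepsilon\|^2+O(k^2/n^2).$$

Write $B=Q_K(\mathbf z)-2kz_1z_2$. Each $uw\in E(M)$ satisfies $x_ux_w\ge z_1z_2-z_2(\delta_u+\delta_w)$. Therefore
$$\begin{aligned}0=Q_G(\mathbf x)&\le B+\sum_u\big(2z_2\deg_M(u)\delta_u-\lambda\delta_u^2\big)+o(k/n)\\&\le B+\frac{z_2^2}{\lambda}\sum_u\deg_M(u)^2+o(k/n).\end{aligned}\tag{10}$$
Let $H$ be $K$ minus a star with center in $W_1$ and $k$ leaves in $W_2$. Let $\boldsymbol\varepsilon$ equal $kz_2/\lambda$ at the center, $z_1/\lambda$ at the leaves, and zero elsewhere. By (6),
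$$0\ge Q_H(\mathbf z-\boldsymbol\varepsilon)=B+\frac{k^2z_2^2+kz_1^2}{\lambda}+o(k/n).\tag{11}$$
It follows that $k^2+k-\sum_u\deg_M(u)^2\le o(k)$. The left side is twice the number of pairs of disjoint edges in $M$. If there is one such pair, then there are at least $\max\{1,k-5\}\ge k/6$, since at most four edges meet both members of the pair. Hence $M$ is a star or a triangle.

Suppose that $M$ is a triangle. One of its edges avoids $W_1$, which improves (10) by $(2-o(1))(z_3-z_1)$. Comparing with (11), we get $z_2-z_1=o(1/n)$. The definition of $\mathbf z$ gives $(\lambda+|W_i|)z_i=\sum_u x_u+O(1/n)$, so $|W_1|=|W_2|$.

Now move a vertex of $K$ from $W_1$ to $W_2$, and delete two edges. This gives an $r$-partite graph with $m$ edges. By Lemma 2.2, its value of $\Phi$ is
$$\Phi(K)-\frac{4+2\rho+o(1)}{n^2}>\Phi(K)-\frac{6+o(1)}{n^2}=\Phi(G),$$
contrary to (3). ∎

Claims 3.4 and 3.5 prove Theorem 3.1. ∎

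## 4 Proof of Theorem 1.3

A complete $r$-partite graph on $N$ vertices has $(\rho N^2-R)/2$ edges. We put $R_0=\rho n^2-2m=2s+O(1)$.

We first construct a comparison graph $H_0$. Starting from $T_{n,r}$, enlarge a largest part for as long as at least $m$ edges remain, keeping the order fixed and the other parts balanced. Since $R\le R_0=O(n)$, this leaves a surplus of $O(\sqrt n)$ edges. Next, move vertices from one of the other parts to another for as long as at least $m$ edges remain. This moves $O(n^{1/4})$ vertices and leaves a surplus of $O(n^{1/4})$ edges. Delete the surplus at one vertex to obtain $H_0$. Its part sizes satisfy $\|\hat{\mathbf a}\|^2=O(\sqrt n)$, so Lemma 2.3 gives $\Delta=O(Rh)=O(\sqrt R\,\|\hat{\mathbf a}\|^2)=O(n)$.

### 4.1 The phase transition

**Lemma 4.1.** *Along a subsequence, one of the following holds for a complete $r$-partite graph $K$.*

*(I) $G$ is $K$ plus a vertex of degree $D\le(\kappa+o(1))\rho n$, where $|K|=n-1$ and $e(K)=t(n-1)-o(n)$. The added vertex has fewer than $f$ neighbors in some part.*

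*(II) $G$ is $K$ minus a star with $k=o(n)$ edges, where $|K|=n$.*

*(III) $G$ is $K$ plus a vertex of degree $1\le D=O(\sqrt n)$, where $|K|=n$.*

*In case (I) we have $\varphi\ge\frac2r-O(n^{-1/2})$. In the other cases, $\varphi\le\frac2r+O(n^{-1/2})$.*

*Proof.* In both cases of Theorem 3.1, we can view $G$ as a complete $r$-partite graph on $N=(1+o(1))n$ vertices plus a vertex of degree $D$. Then
$$2m=\rho N^2-R+2D.\tag{12}$$
From $\Phi(G)=1$, (1) and (2), we get $\rho(N-n)=(\rho+o(1))R/n+O(1)$. From (12), we get $R/n=(2\rho+o(1))(N-n)+O(1)$. Since $2\rho>1$, it follows that $N=n+O(1)$ and $R=O(n)$.

Consider any $m$-edge graph $H$ of this form with $N=n+O(1)$ and $R=O(n)$. Put
$$\xi=1-\frac D{\rho n},\qquad\tau=\frac R{2\rho n},\qquad i=N-n+1.$$
Equation (12) becomes $\xi+\tau=\varphi+i+O(1/n)$. Using this in (1) and (2), with $L=\lambda+N/r$, gives
$$\begin{aligned}L(\Phi(H)-1)&=\rho\big(N-2\rho\tau+(1-\xi)^2\big)-\lambda+O(n^{-1/2})\\&=\rho\big(n-\varphi-\xi(1-\xi)-\kappa\tau\big)-\lambda+O(n^{-1/2}).\end{aligned}$$
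Up to errors $O(n^{-1/2})$, the pair $(\xi,\tau)$ equals $(\varphi,0)$ for $T(m)$ and $(0,\varphi)$ for $H_0$. By (3), the parameters of $G$ therefore satisfy
$$\xi(1-\xi)+\kappa\tau\le\min\{\varphi(1-\varphi),\kappa\varphi\}+O(n^{-1/2}).\tag{13}$$
They also satisfy $-O(n^{-1/2})\le\xi\le1$, since the added vertex has fewer than $f$ neighbors in some part. Up to $O(1/n)$, the left side of (13) equals
$$\kappa(\varphi+i)+\xi\big(\tfrac2r-\xi\big).\tag{14}$$

In case (S), we have $\xi=o(1)$. Also $i\ge0$, since $G$ is $r$-partite and $m>t(n-1)$. Thus (13) gives $i=0$, which is (II).

In case (V), we have $\xi\ge\eta-o(1)$, so again $i\ge0$. If $i\ge1$, then $\tau\ge\varphi+(i-1)+(1-\xi)-O(1/n)$. Hence (13) gives $i=1$ and $1-\xi=O(n^{-1/2})$, which is (III).

In both of these situations, the left side of (13) is at least $\kappa\varphi-O(n^{-1/2})$. Therefore $\varphi(\varphi-\frac2r)\le O(n^{-1/2})$, as required.

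It remains to treat (V) with $i=0$. Comparing (14) with $\kappa\varphi$ gives $\xi\ge\frac2r-O(n^{-1/2})$. The same bound holds for $\varphi=\xi+\tau+O(1/n)$. Comparing (14) with $\varphi(1-\varphi)$ gives $(\varphi-\xi)(\varphi+\xi-\frac2r)\le O(n^{-1/2})$. Hence $\tau=o(1)$, which is (I). ∎

### 4.2 Above the threshold

Assume (I), and let $v$ be the added vertex. In the notation of (2), put $Y=\sum d_iw_i$, so that $Y\le\kappa\rho+o(1)$.

**Claim 4.2.** *We have $K=T_{n-1,r}$, and hence $D=d$.*

*Proof of claim.* Let $V_1$ be a largest part and $V_2$ a smallest one, and suppose that $\nu=n_1-n_2-1\ge1$. Move a vertex from $V_1$ to $V_2$. This adds $\nu\le t(n-1)-e(K)=D-d$ edges, so $\nu=o(n)$.

Join $v$ to $d_i'$ vertices of the new $i$th part, where $\sum d_i'=D-\nu$, $d_i'=d_i+o(n)$, and some $d_i'$ is zero. This is possible by (I), and it gives an $r$-partite graph $H$ with $m$ edges. The new weights $w_i'$ differ from one another by $O(\nu/n^2)$. Hence
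$$Y'-Y=\sum(d_i'-d_i)w_i'+\sum d_i(w_i'-w_i)=-\frac\nu n+\frac{d_1-d_2}{n^2}+o\Big(\frac\nu n\Big),$$
which is at least $-(1+\frac1r+o(1))\nu/n$. The denominator in (2) changes by $o(n)$, which affects $\Phi$ by $o(n^{-2})$. By Lemma 2.2,
$$\Phi(H)-\Phi(G)\ge\frac{2\nu}{n^2}\Big(\rho-\kappa\big(1+\tfrac1r\big)-o(1)\Big)=\frac{2\nu}{n^2}\Big(\frac2{r^2}-o(1)\Big)>0,$$
contrary to (3). ∎

Call a part *large* if it has size $\lceil(n-1)/r\rceil$, and *small* otherwise.

**Claim 4.3.** *If $v$ has a neighbor in a large part, then it is adjacent to every vertex in the small parts.*

*Proof of claim.* For any neighborhood of size $d$, consider moving one edge at $v$ from a large part to a small part. This increases $Y$ by $(1+o(1))/n^2$, so it increases $\log Y^2$ by at least $(2-o(1))/(\rho n^2)$. The logarithm of the denominator in (2) increases by at most $(2+o(1))/(r\rho^2n^2)$. Since $r\rho>1$, each such move increases $\Phi$. If the claim fails, it therefore suffices to reach an $F$-free graph by one or more moves.

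Suppose that a small part contains a non-neighbor and at least $f$ neighbors of $v$. Then one move into this part works, since in any copy of $F$ the new neighbor could be replaced by an unused old one.

Otherwise, the small parts contain $\sigma\ge n/r-O(1)$ non-neighbors of $v$. Let $c$ be the least number of neighbors of $v$ in a large part. If $c>\sigma$, then $v$ has at most $n/r+O(1)$ non-neighbors in total, contrary to (I). So $c\le\sigma$, and $\max\{c,1\}$ moves can leave a large part without neighbors of $v$. The resulting graph is $r$-partite. ∎

Thus $v$ is joined to $d$ vertices of largest degree. All such neighborhoods have the same value of $Y$, and they differ only within parts of one size. By (2), $\Phi$ is a strictly decreasing function of $\sum d_i^2$ on these neighborhoods. The vertex $v$ lies in $(d^2-\sum d_i^2)/2$ triangles. Hence $G\in\mathcal T_m(F)$, and every member of this family has $\Phi=1$. This proves (a).

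### 4.3 Below the threshold

Assume (II) or (III), and put $L=\lambda+n/r=n+O(1)$. Let $\Gamma(R)=\sum\psi_L(a_i^*)$, with $q=r$. For $R=O(n)$ we have $\Gamma'(R)=O(n^{-1/2})$. For an $m$-edge graph $H$ of the form (II) or (III), define
$$\operatorname{cost}(H)=\frac{L^3}{\lambda}\Big(\frac nL-\Phi(H)\Big)-R_0+\Gamma(R_0).$$
By (3), $G$ has minimum cost among the $F$-free graphs of these forms. The underlying complete $r$-partite graph has $R=R_0-2k$ in (II), and $R=R_0+2D$ in (III). Combining (1), (5) and Lemma 2.2, we obtain
$$\operatorname{cost}(H)=\big(1+O(n^{-1/2})\big)\frac\Delta n+\begin{cases}\big(\frac2{r-1}+o(1)\big)k&\text{in (II)},\\[2pt] \big(2+O(n^{-1/2})\big)D&\text{in (III)}.\end{cases}\tag{15}$$
Since $\Delta\ge0$ and $\operatorname{cost}(H_0)=O(n^{1/4})$, the parameter $k$ or $D$ of $G$ is $O(n^{1/4})=O(m^{1/8})$. This proves (b) and completes the proof of Theorem 1.3. ∎

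*Proof of Corollary 1.6.* Here $\varphi=0$, so (I) is impossible. The graph $T_{n,r}$ has cost $O(1/n)$, so (15) excludes (III). Thus $G$ is $r$-partite with $n$ vertices and $t(n)$ edges, and so $G=T_{n,r}$. ∎

## 5 Proof of Theorem 1.4

We continue with cases (II) and (III). If $R=R_0+O(1)$ and $h=O(1)$, then (4) gives
$$\Delta/n=6\varphi h+o(1).\tag{16}$$

### 5.1 The case $r\ge6$

Apply Lemma 2.4 with $N=n$ and $S=n^2-2m$. We obtain a complete $r$-partite graph $H_1$ with $n$ vertices, $m$ edges and $h=O(1)$. If $R_0\ge r$, then $h\le1+O(R_0^{-1/2})$. Here and below, the integers supplied by Lemma 2.4 are $n/r+O(\sqrt n)$, so they are valid part sizes.

**Claim 5.1.** *Case (III) does not occur.*

*Proof of claim.* In case (III), we have $\operatorname{cost}(G)\ge2-O(n^{-1/2})$. On the other hand,
$$\operatorname{cost}(H_1)=6\varphi h+o(1)\le\frac{12}r+o(1).$$
This is a contradiction unless $r=6$, $\varphi\to\frac13$ and $h\to1$, where $h$ refers to $H_1$.

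In that situation, Lemma 2.3 gives $\|\hat{\mathbf a}\|^2=\Theta(\sqrt n)$. Use Lemma 2.4 to choose the five smaller parts of $H_1$ again, keeping their sum and their sum of squares. By (4) with $q=5$, we then have $\sum\hat a_i^3\ge cn^{3/4}$ for a constant $c>0$.

Recall that $\varphi\le\frac13+O(n^{-1/2})$ and $h\le1+O(n^{-1/2})$. The upper bound in (4), now with $q=6$, gives
$$\operatorname{cost}(H_1)\le2-cn^{-1/4}+O(n^{-1/2})<\operatorname{cost}(G),$$
a contradiction. ∎

**Claim 5.2.** *In case (II), we have $k=0$.*

*Proof of claim.* If $R_0=o(n)$, then $\operatorname{cost}(H_1)=o(1)$, and (15) gives $k=0$. So assume that $R_0=\Theta(n)$. Since $\operatorname{cost}(G)=O(1)$, it follows from (4) and (15) that $k=O(1)$ and $h=O(1)$ for $G$.

Keep a largest part of $K$. By Lemma 2.4, we can change the other $r-1\ge5$ parts so that their sum is preserved and their sum of squares increases by $2k$. The resulting complete $r$-partite graph has $m$ edges. The number $\alpha$ increases by $O(n^{-1/2})$, so $h$ increases by at most $o(1)$. By (15) and (16), the cost decreases by at least $\frac{2k}{r-1}-o(1)$. Hence $k=0$. ∎

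Thus $G$ is complete $r$-partite with $n$ vertices and $m$ edges.

**Claim 5.3.** *We have $G=K(m)$.*

*Proof of claim.* Consider all lists of part sizes with the given sum and sum of squares. The list of $G$ maximizes $\sum n_i/(\lambda+n_i)$. The list of $K(m)$ maximizes $\prod(X+n_i)$ for all sufficiently large $X$, and in particular it maximizes $\sum n_i^3$. Each sublist has the same optimality property among lists with its own length, sum and sum of squares.

We remove common entries from the two lists. Suppose that $q\ge5$ entries remain in each, and that their common value of $R$ tends to infinity. The sublist of $K(m)$ minimizes $\Delta$, and this minimum is $O(R)$ by Lemma 2.4 and (4). By (1) and (5), the sublist of $G$ attains the minimum up to a factor $1+o(1)$.

It follows from (4) that both values of $h$ are bounded and that they differ by $o(1)$. Their difference is an integer, so the two sublists have the same largest entry. We remove it. By Lemma 2.3, this replaces $R$ by $O(\sqrt R)$.

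Passing to subsequences, we continue until $R$ is bounded or $q=4$. In the latter case at least two entries have been removed, so $R=O(n^{1/4})$. Let $\mathbf a$ and $\tilde{\mathbf a}$ be the remaining sublists of $G$ and $K(m)$, with their common mean subtracted. In both cases, the coefficients of
$$P(X)=\prod(X+a_i)\qquad\text{and}\qquad \tilde P(X)=\prod(X+\tilde a_i)$$
are $O(1+R^{q/2})=o(n)$.

Suppose that $E=\tilde P-P$ is nonzero. Then $\deg E<q$. Its leading coefficient is unchanged by translation, so it is a positive integer by the definition of $K(m)$. Let $L=(1+o(1))n$ be $\lambda$ plus the common mean. Then $E(L)>0$, and
$$\frac{E'(L)}{E(L)}=\frac{\deg E+o(1)}L<\frac{q+o(1)}L=\frac{P'(L)}{P(L)}.$$
Hence $\tilde P'(L)/\tilde P(L)<P'(L)/P(L)$, that is, $\sum 1/(L+\tilde a_i)<\sum1/(L+a_i)$. This gives $\Phi(K(m))>\Phi(G)$, contrary to (3). ∎

### 5.2 The case $r\le5$

Fix $\varphi_0\in(\frac13,\frac2r)$. For large $y$, let $K^*$ be the complete $r$-partite graph with $r-1$ parts of size $y$ and one part of size $y+\lfloor\sqrt{2\varphi_0ry}\rfloor$. Put $m=e(K^*)+1$. Then $n=|K^*|$ and $\varphi\to\varphi_0$, so case (b) applies. The graph $K^*$ has $\Delta=0$ and $R=R_0+2$. Adding a pendant vertex to it gives a graph of cost $2+o(1)$.

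Suppose that $G$ has the form (II). Then $k=O(1)$ and $h=O(1)$ by (4) and (15). Since $R=R_0-2k$, the value of $\alpha$ for $G$ is smaller than that for $K^*$, by a positive amount $o(1)$. The largest part of $G$ is therefore smaller than that of $K^*$ by at least one, so $h\ge1-o(1)$. By (16), its cost is at least $6\varphi_0-o(1)$. This is a contradiction, since $6\varphi_0>2$.

Hence $G$ has the form (III), and (15) forces $D=1$. This completes the proof of Theorem 1.4. ∎

Corollary 1.5 is the case $F=K_{r+1}$ of Theorems 1.3 and 1.4.

## 6 Concluding remarks

For small $r$, the choice left open in Theorem 1.3(b) depends on arithmetic. For example, a complete tripartite graph with $n$ vertices and $m$ edges satisfies $n^2-3m=x^2+xy+y^2$, where $x=n_1-n_2$ and $y=n_2-n_3$. Integers of this form have density zero. So for $F=K_4$, the star in case (b) is nonempty for almost all $m$ in that range.

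Our argument gives no explicit lower bound on $m$. Rowlinson's theorem holds for every $m$, which suggests the following question.

**Problem 6.1.** *Is it true for all $r\ge3$ and all $m$ that every spectral extremal graph for $K_{r+1}$ becomes complete multipartite after the deletion of one vertex?*

Wang, Kang and Xue [16] proved that if $\mathrm{ex}(n,F)=t(n)+O(1)$, then the vertex-spectral extremal graphs of large order have $\mathrm{ex}(n,F)$ edges. Theorem 1.3(a) suggests an edge-spectral version.

**Problem 6.2.** *Let $r\ge3$, $\varepsilon>0$ and $\mathrm{ex}(n,F)=t(n)+O(1)$. For large $m$ with $\frac2r+\varepsilon<\varphi<1-\varepsilon$, is every spectral extremal graph for $F$ obtained by adding one vertex to an $F$-free graph with $n-1$ vertices and $\mathrm{ex}(n-1,F)$ edges?*

## References

[1] R. A. Brualdi, A. J. Hoffman, On the spectral radius of (0,1)-matrices, *Linear Algebra Appl.* 65 (1985), 133–146.

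[2] H. Chen, Y. Li, An edge-spectral supersaturation of Mubayi's theorem for color-critical graphs, arXiv:2607.01073.

[3] J. Gao, S. Li, Y. Yu, The edge spectral extremal problem for $kK_3$ in nonzero residue classes, arXiv:2610.07022.

[4] B. Guiduli, *Spectral extrema for graphs*, Ph.D. thesis, University of Chicago, 1996.

[5] Y. Li, An entropy bridge from weighted to spectral Turán theorems, arXiv:2608.24388.

[6] Y. Li, H. Liu, S. Zhang, An edge-spectral Erdős–Stone–Simonovits theorem and its stability, arXiv:2508.15271.

[7] Y. Li, H. Liu, S. Zhang, Edge-spectral Turán theorems for color-critical graphs with applications, *SIAM J. Discrete Math.*, to appear, arXiv:2511.15431.

[8] L. Liu, B. Ning, On spectral Turán theorems: confirming a conjecture of Guiduli and two problems of Nikiforov, arXiv:2605.05048.

[9] C. McLeman, E. McNicholas, Spectra of coronae, *Linear Algebra Appl.* 435 (2011), 998–1007.

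[10] M. B. Nathanson, A short proof of Cauchy's polygonal number theorem, *Proc. Amer. Math. Soc.* 99 (1987), 22–24.

[11] V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, *Combin. Probab. Comput.* 11 (2002), 179–189.

[12] V. Nikiforov, Bounds on graph eigenvalues II, *Linear Algebra Appl.* 427 (2007), 183–189.

[13] V. Nikiforov, Spectral saturation: inverting the spectral Turán theorem, *Electron. J. Combin.* 16 (2009), R33.

[14] P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, *Linear Algebra Appl.* 110 (1988), 43–53.

[15] M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: *Theory of Graphs* (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 279–319.

[16] J. Wang, L. Kang, Y. Xue, On a conjecture of spectral extremal problems, *J. Combin. Theory Ser. B* 159 (2023), 20–41.
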